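\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vor}{Vor}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sfn}{\mathsf{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\title[The honeycomb theorem at high density]{Optimal partitions with long-range interactions:\\ the honeycomb theorem at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

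\begin{document}

\begin{abstract}
We minimize the sum of the first Dirichlet eigenvalues of a large number of open sets which must stay at distance at least $r$ from one another. We prove the honeycomb conjecture for this problem in an interval of densities which ends at the largest admissible one. In the plane the only optimal periodic partition consists of equal regular hexagons, and in dimension $8$ it consists of copies of the Voronoi cell of $E_8$. Nothing is assumed about the shape of the cells, their number or the period. In dimensions $3$ and $24$ we find the sharp asymptotics of the energy at the largest density. In dimension $3$ the problem selects the hexagonal close packing, and no lattice arrangement is optimal.

The proof rests on a new transport inequality, which compares the first eigenvalue of an arbitrary domain with that of a polytope and has a quadratic remainder on the boundary.
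\end{abstract}

\maketitle

\section{Introduction}

This paper is about the shape of optimal spectral partitions with many cells. For a bounded open set $\Omega\subset\R^N$, an integer $k\ge2$ and $r\ge0$, let
\begin{equation}\label{eq:cr}
c_r(\Omega,k):=\inf\left\{\sum_{i=1}^k\lambda_1(\omega_i)\ \left|\ \begin{array}{l}\omega_i\subset\Omega\text{ open, nonempty and pairwise disjoint,}\\ \dist(\omega_i,\omega_j)\ge r\text{ for }i\ne j\end{array}\right.\right\},
\end{equation}
where $\lambda_1$ is the first eigenvalue of the Dirichlet Laplacian. We always take the $\omega_i$ connected, which does not change the infimum.

In the local case $r=0$, and for $N=2$, Caffarelli and Lin \cite{CL} conjectured that
\begin{equation}\label{eq:CL}
\lim_{k\to\infty}\frac{|\Omega|}{k^2}\,c_0(\Omega,k)=\lambda_1(\mathrm{Hex}),
\end{equation}
where $\mathrm{Hex}$ is the regular hexagon of unit area. A version for the largest of the $k$ eigenvalues appears in \cite{HHT}. This \emph{honeycomb conjecture} is supported by computations \cite{BBO}, and the lower bound given by the Faber--Krahn inequality is known not to be sharp \cite{Bou,Ste}. For convex cells, Bucur, Fragal\`a, Velichkov and Verzini \cite{BFVV} reduced it to Faber--Krahn inequalities for polygons. A recent preprint of Li \cite{Li} proves these inequalities and deduces the hexagonal bound for convex polygonal cells. For arbitrary cells the conjecture is open.

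The long-range case $r>0$ was introduced by Soave, Tavares, Terracini and Zilio \cite{STTZ}, after the segregation model of Caffarelli, Patrizi and Quitalo \cite{CPQ}. Soave, Tavares and Zilio \cite{STZ} then showed that the two cases belong to one family. We summarize their results as follows.

\begin{theoremA}[\cite{STTZ,STZ}]
Let $\Omega$ be a smooth bounded domain, let $k$ be fixed and let $r>0$ be admissible. Then $c_r(\Omega,k)$ is attained, and every free boundary point of an optimal cell is at distance exactly $r$ from another cell. The normalized eigenfunctions are Lipschitz continuous, uniformly as $r\to0$, and $c_0\le c_r\le c_0+Cr$ for small $r$.
\end{theoremA}

These results do not identify the optimal cells, and to our knowledge the limit of many cells has not been determined for any member of the family. When $r>0$, the number of cells per unit volume is limited by the densest packing of balls of diameter $r$. We solve the problem exactly for all densities in an interval below this limit.

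For $N=2,3,8,24$, let $\Lambda$ be respectively the triangular, face-centered cubic, $E_8$ and Leech lattice, scaled to have minimal distance $1$. Let $v_N$ be its covolume and $E$ the set of its unit vectors, and put
\[
K:=\{x\in\R^N:\ x\cdot e<1/2\ \ \forall e\in E\},\qquad \lambda_K:=\lambda_1(K).
\]
For $N=2,3,8$ the polytope $K$ is the Voronoi cell of $\Lambda$; for $N=2$ it is a regular hexagon.

A \emph{periodic $r$-partition} is a family $\cC$ of nonempty bounded connected open sets, called cells, which are at mutual distance at least $r$, and which is invariant under some lattice of translations $\Gamma$. If there are $k$ cells modulo $\Gamma$, we write $\bar\lambda(\cC)$ for the mean of their first eigenvalues. We define the \emph{spacing} $\ell$ by $|\R^N/\Gamma|=kv_N\ell^N$. The sphere packing theorems \cite{FT,H05,Via,CKMRV} give $r\le\ell$. For $N=2,8$ and $r<\ell$, the \emph{honeycomb}
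\[
\cC_{\ell,r}:=\{\ell x+(\ell-r)K:\ x\in\Lambda\}
\]
is a periodic $r$-partition with spacing $\ell$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\in\{2,8\}$. There exists $\theta_N\in(0,1)$ such that every periodic $r$-partition $\cC$ whose spacing satisfies $\theta_N\ell<r<\ell$ has
\[
\bar\lambda(\cC)\ge\frac{\lambda_K}{(\ell-r)^2}.
\]
Equality holds if and only if $\cC=\cC_{\ell,r}$, up to a rigid motion and to sets of zero capacity.
\end{theorem}

The threshold $\theta_N$ depends neither on $k$ nor on $\Gamma$, and there is no error term. Since the cells of the honeycomb are congruent, it also minimizes the largest eigenvalue and every power mean of exponent $p\ge1$. For problem \eqref{eq:cr} we obtain two consequences.

\begin{corollary}\label{cor:asy}
Let $N\in\{2,8\}$, let $\Omega$ be bounded and open with $|\pa\Omega|=0$, and define $\ell_k$ by $|\Omega|=kv_N\ell_k^N$. If $r_k/\ell_k\to\theta\in(\theta_N,1)$, then
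\[
\lim_{k\to\infty}\frac{\ell_k^2}{k}\,c_{r_k}(\Omega,k)=\frac{\lambda_K}{(1-\theta)^2}.
\]
Moreover, let $\delta>0$. In any sequence of partitions with energy $(1+o(1))c_{r_k}(\Omega,k)$, all but $o(k)$ of the cells satisfy $|\omega_i\triangle P_i|\le\delta|P_i|$, with $P_i$ congruent to $(\ell_k-r_k)K$.
\end{corollary}

In the plane the limit reads $|\Omega|k^{-2}c_{r_k}(\Omega,k)\to(1-\theta)^{-2}\lambda_1(\mathrm{Hex})$. Conjecture \eqref{eq:CL} is this formula at $\theta=0$, and we do not prove it. Our $\theta_N$ comes in part from compactness arguments and is not explicit.

\begin{corollary}\label{cor:exact}
Let $N\in\{2,8\}$ and $\theta_N<r<1$. Suppose that a bounded open set $\Omega$ contains $k$ cells of $\cC_{1,r}$ and is at distance at least $r$ from all the others. Then these $k$ cells are the only minimizer of $c_r(\Omega,k)$, up to their order and to sets of zero capacity.
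\end{corollary}

This gives explicit minimizers of \eqref{eq:cr} whose free boundary has a singular set of dimension exactly $N-2$.

In dimension $3$ there are uncountably many densest packings, obtained by stacking hexagonal layers, and the eigenvalue problem distinguishes among them. Let $E^h$ be the set of the twelve unit vectors joining a point of the hexagonal close packing to its neighbors, with the layers horizontal. For $0<\alpha<1$, let $K^h_\alpha$ be the polytope defined by $x\cdot e<\alpha$ for the six horizontal $e\in E^h$ and by $x\cdot e<1-\alpha$ for the other six. Put $\mu:=\min_\alpha\lambda_1(K_\alpha^h)$.

\begin{theorem}\label{thm:324}
Let $e_N(w)$ be the infimum of $\bar\lambda$ among periodic $(1-w)$-partitions of $\R^N$ with spacing $1$.
\begin{enumerate}
\item If $N=24$, then $w^2e_{24}(w)\to\lambda_K$ as $w\to0^+$.
\item If $N=3$, then $w^2e_3(w)\to\mu$, and $\mu<\lambda_K$. Take any sequence of such partitions with $w\to0$ and $w^2\bar\lambda\to\mu$, and mark periodically one point in each cell. Then, for every $\eps>0$, the proportion of marked points $x$ surrounded by twelve others that are $\eps$-close to a rotated copy of $E^h$ centered at $x$ tends to $1$.
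\end{enumerate}
\end{theorem}

The set $E^h$ is not centrally symmetric. Hence, for $N=3$ and $w$ small, no partition made of the lattice translates of one cell is optimal.

Let us describe the proof of Theorem \ref{thm:main}. Sphere packing locates most of the cells approximately, but it does not determine their shape. The Brunn--Minkowski inequality for $\lambda_1$ \cite{BL,Jer,Col} bounds the eigenvalue in terms of the convex hull. This is enough for the leading order, but not for an exact result: two cells may have interlocking curved sides, and then their convex hulls are too close to each other.

We overcome this with Proposition \ref{prop:T}. It assigns to each point of $\pa K$ a point in the closure of the cell itself, and bounds $\lambda_1$ from below by Hadamard's linear term plus the squared $L^2$ norm of the displacement. It holds for every domain, whether or not it is close to $K$. The linear terms of adjacent cells are then paired through the distance constraint, and the quadratic terms absorb all the errors.

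The use of the Brenier map is inspired by Cordero-Erausquin, Nazaret and Villani \cite{CNV}, and its combination with a trace inequality by Figalli, Maggi and Pratelli \cite{FMP}. The division into regular points and defects is customary in crystallization problems, see Theil \cite{Th}. A different link between spectral partitions and circle packing, through a penalization of the area which makes the cells round, was studied by Bogosel and Velichkov \cite{BV}. Honeycomb theorems for arbitrary cells are known for the perimeter \cite{H01} and for the Cheeger constant \cite{BF}.

\subsection*{Notation and structure of the paper}
The letters $c,C$ denote positive constants depending only on $N$; other dependencies are shown by subscripts. We write $A:B=\tr(AB)$ for symmetric matrices, and $\tau=\#E$. Section \ref{sec:pre} contains the transport inequality and the facts on point configurations that we need. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}, and Theorem \ref{thm:324} in Section \ref{sec:324}.

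\section{Preliminary results}\label{sec:pre}

\subsection{Pointwise estimates for the eigenfunction of the polytope}
In this subsection and the next, $N\in\{2,8\}$. Then $K\subset B_1$. Let $U>0$ be the $L^2$-normalized first eigenfunction of $K$. It is even and Lipschitz continuous. By odd reflection, it is smooth up to the relative interior $F_e$ of the facet with normal $e\in E$. The function $V:=-\log U$ satisfies $D^2V\ge cI$, by \cite[Theorem 1.5]{AC} applied to smooth strictly convex approximations of $K$. We set
\[
\sigma:=U^2D^2V=\nabla U\otimes\nabla U-UD^2U,\qquad \rho:=\tr\sigma=|\nabla U|^2+\lambda_KU^2,\qquad m:=|\nabla U|^2\,\mathcal H^{N-1}|_{\pa K}.
\]
Since $\div\sigma=\Delta U\,\nabla U-U\,\nabla\Delta U$, we have
\begin{equation}\label{eq:sigma}
\div\sigma=0\quad\text{and}\quad cU^2I\le\sigma\le\rho I\le CI\quad\text{in }K,\qquad \sigma=|\nabla U|^2e\otimes e\quad\text{on }F_e .
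\end{equation}

We shall use the formula
\begin{equation}\label{eq:GG}
\int_KZ\cdot Dg+\int_Kg\div Z=\int_{\pa K}g\,Z\cdot\nu ,\qquad g\in BV(K)\cap L^\infty(K).
\end{equation}
It holds if $Z$ is bounded, smooth in $K$ and continuous up to every $F_e$, with $\div Z\in L^1(K)$. To see this, apply the Gauss--Green formula in $tK$ and let $t\to1$. The choice $Z=\sigma x$, $g=1$ gives
\begin{equation}\label{eq:rellich}
\int_{\pa K}x\cdot\nu\,dm=\int_K\rho=2\lambda_K .
\end{equation}

The reflections in the hyperplanes $e^\perp$ preserve $K$ and generate a group which is transitive on $E$. On $F_e$ the reflection in $e^\perp$ is the translation by $-e$. Since $U$ is also even, we obtain:
\begin{equation}\label{eq:sym}
\begin{gathered}
\kappa:=m(F_e)\text{ does not depend on }e,\qquad m|_{F_e}\text{ has barycenter }e/2,\\
x\mapsto x-e\text{ carries }m|_{F_e}\text{ to }m|_{F_{-e}}.
\end{gathered}
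\end{equation}

The weight $\rho$ degenerates at the edges of $K$. The next lemma controls this degeneration. Let $d_e(x):=1/2-x\cdot e$, and consider the convex Lipschitz function
\[
q:=\sum_{e\ne e'}\big(d_e^2+d_{e'}^2\big)^{1/2}.
\]

\begin{lemma}\label{lem:rho}
We have $|\nabla\rho|\le C\,\sigma:D^2q$ in $K$, and both sides are integrable.
\end{lemma}

\begin{proof}
The right hand side is integrable because $\sigma$ is bounded and $q$ is convex in $\R^N$. Fix $x\in K$, and let $d=d_e(x)\le s=d_{e'}(x)\le1$ be the two smallest of the numbers $d_a(x)$, $a\in E$. Thus $d=\dist(x,\pa K)$.

\emph{Step 1)} We claim that
\begin{equation}\label{eq:grad}
|\nabla U(x)|+s|D^2U(x)|\le CU(x)/d .
\end{equation}
The usual estimates for harmonic functions apply to $U$, since $U(x)\exp(\sqrt{\lambda_K}x_{N+1})$ is harmonic. If $d\ge s/10$, the claim follows from the Harnack inequality and interior estimates. Otherwise, $K$ coincides with a half-space in $B_{s/2}(x+de)$. The boundary Harnack inequality bounds the odd extension of $U$ by $CsU(x)/d$ in $B_{s/4}(x+de)$, and interior estimates give \eqref{eq:grad} again. It follows that
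\begin{equation}\label{eq:grad2}
|\nabla V(x)|\le C/d,\qquad |\nabla\rho(x)|\le CU(x)^2/(d^2s).
\end{equation}

\emph{Step 2)} If $|v|=1$ and $v\cdot e\ge1/4$, then $V_{vv}(x)\ge c/d^2$.

The ray from $x$ in the direction $v$ leaves $K$ at a point $p=x+tv$, with $d\le t\le4d$. By \eqref{eq:grad2} and the convexity of $V$, we have $U\le CU(x)$ in $K\cap B_{10d}(x)$. Since $K$ lies in a half-space having $p$ on its boundary, a barrier gives $U(y)\le CU(x)|y-p|/d$ in $K\cap B_{5d}(p)$. Therefore
\[
V(x+\gamma tv)-V(x)-\gamma tV_v(x)\ge\log\frac1{1-\gamma}-C\ge1
\]
for some $\gamma=\gamma(N)<1$. By Taylor's formula, $V_{vv}\ge2/t^2$ at some point of the segment $[x,x+\gamma tv]$. By convexity of $K$, this segment is at distance at least $(1-\gamma)d$ from $\pa K$.

Differentiating twice the equation $\Delta V=|\nabla V|^2+\lambda_K$, we find
\[
\Delta V_{vv}-2\nabla V\cdot\nabla V_{vv}=2|D^2V\,v|^2,\qquad 0\le|D^2V\,v|^2\le(\Delta V)\,V_{vv}.
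\]
So, within distance $(1-\gamma)d/2$ of the segment, the positive function $V_{vv}$ solves a linear equation with drift bounded by $C/d$ and potential bounded by $C/d^2$. The Harnack inequality, along a chain of boundedly many balls, proves the claim.

\emph{Step 3)} Let $v=se-de'$. As $e\cdot e'\le1/2$, we have $v\cdot e\ge s/2$ and $|v|\le2s$. The Hessian at $x$ of $(d_e^2+d_{e'}^2)^{1/2}$ is $(d^2+s^2)^{-3/2}v\otimes v$. Step 2, applied to $v/|v|$, gives $\sigma:D^2q\ge cU^2/(d^2s)$ at $x$. We conclude by \eqref{eq:grad2}.
\end{proof}

\subsection{A transport inequality for the first eigenvalue}
Let $\omega$ be a bounded connected open set, $u$ its normalized first eigenfunction and $\beta=\int xu^2$. Given $w>0$, a \emph{center of $\omega$ at scale $w$} is the point $\beta$ if $\dist(\beta,\omega)\le2w$, and a point of $\overline\omega$ closest to $\beta$ otherwise. This notion is invariant under rigid motions, and a center is always within $2w$ of $\omega$.

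\begin{proposition}\label{prop:T}
Let $\omega$ be a bounded connected open set, and $b$ a center of $\omega$ at scale $1$. There exists $T\in BV(K;\R^N)$, with values and boundary trace in $\overline\omega$, which pushes $U^2dx$ forward to $u^2dx$ and is such that $\xi(x):=T(x)-x-b$ satisfies
\[
\lambda_1(\omega)\ge\lambda_K-\int_{\pa K}\xi\cdot\nu\,dm+\frac{c}{1+\diam\omega}\left(\int_{\pa K}|\xi|^2\,dm+\int_K|\xi|^2U^2\right).
\]
\end{proposition}

\begin{proof}
Let $T=\nabla\varphi$ be the Brenier map from $U^2dx$ to $u^2dx$, and let $\nabla\psi$ be its inverse \cite{Bre}. We may take $\varphi$ and $\psi$ convex and Lipschitz in $\R^N$, with $\nabla\psi\in\overline K$. Then $T\in BV(K)$ and $T\in\omega$ a.e., so that the trace of $T$ lies in $\overline\omega$. Write $DT=A\,dx+D^sT$; both parts are symmetric and nonnegative. For a.e.\ $x\in K$ the matrix $A(x)$ is invertible, and $A(x)^{-1}$ is the Alexandrov Hessian of $\psi$ at $T(x)$, see \cite[Section 4 and Appendix]{McC}. Put $L:=1+\diam\omega$.

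It suffices to prove the inequality with $\beta$ in place of $b$. Indeed, the linear term does not depend on $b$, because $\int\nu\,dm=0$. If $b\ne\beta$, then $|T-x-\beta|\ge|b-\beta|-1\ge|b-\beta|/2$, whence $|T-x-b|\le3|T-x-\beta|$. From now on $\xi=T-x-\beta$ and $f:=|\xi|^2$. Note that $|\xi|\le CL$.

\emph{Step 1)} We show that
\begin{equation}\label{eq:dual}
\int_K\sigma:A^{-1}\le\lambda_1(\omega)+\lambda_K .
\end{equation}
Let $\psi_\delta$ be a mollification of $\psi$, let $0<t<1$, and set $Y=(\nabla V)(t\nabla\psi_\delta)$. Expanding $\int|\nabla u+uY|^2\ge0$ gives
\[
t\int u^2\,D^2V(t\nabla\psi_\delta):D^2\psi_\delta=\int u^2\div Y\le\lambda_1(\omega)+\int u^2|Y|^2 .
\]
The first integrand is nonnegative. We let $\delta\to0$, use Fatou's lemma and change variables by $T$:
\[
t\int_KU^2(x)\,D^2V(tx):A^{-1}(x)\le\lambda_1(\omega)+\int_KU^2(x)|\nabla V(tx)|^2 .
\]
As $U$ is even and log-concave, $U(x)\le U(tx)$. Hence the last integral is at most $t^{-N}\lambda_K$. Letting $t\to1$ and using Fatou's lemma again, we obtain \eqref{eq:dual}.

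\emph{Step 2)} Consider the nonnegative matrix-valued measure $H:=(A+A^{-1}-2I)\,dx+D^sT$. By \eqref{eq:sigma} and \eqref{eq:GG}, $\int_K\sigma:DT=\int_{\pa K}T\cdot\nu\,dm$. Together with \eqref{eq:rellich} and \eqref{eq:dual}, this gives
\begin{equation}\label{eq:R}
\mathcal R:=\int_K\sigma:H\le\lambda_1(\omega)-\lambda_K+\int_{\pa K}\xi\cdot\nu\,dm .
\end{equation}
In particular $\int_KU^2\tr H\le C\mathcal R$, and $H$ is locally finite in $K$. It remains to bound $\int fU^2$ and $\int f\,dm$ by $CL\mathcal R$.

We shall derive two inequalities between measures in $K$, namely \eqref{eq:m1} and \eqref{eq:m2}, by computing as if $T$ were smooth. This is legitimate for the following reason. If $T_\delta=T*\eta_\delta$ is a mollification and $A_\delta=DT_\delta$, then $A_\delta+A_\delta^{-1}-2I\le H*\eta_\delta$, because matrix inversion is convex and decreasing. All the other terms are Lipschitz functions of $(x,T_\delta)$, or derivatives of such functions, and they converge weakly as measures on compact subsets of $K$.

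\emph{Step 3)} We prove the interior estimate
\begin{equation}\label{eq:int}
\int_KfU^2\le CL\mathcal R .
\end{equation}
Let $\tilde\xi$ be obtained from $\xi$ by subtracting from each component a median with respect to $U^2dx$. Let $g_l=\tilde\xi_l|\tilde\xi_l|$, which has median zero. For $a>0$ and $h=a+a^{-1}-2$ one has $|a-1|\le\sqrt h+h$. Thus $\|A-I\|\le\sqrt{\tr H}+\tr H$, and for every $\eta>0$
\begin{equation}\label{eq:m1}
|Dg_l|\le\eta|\tilde\xi|^2+(\eta^{-1}+CL)\tr H .
\end{equation}
The log-concave measure $U^2dx$ satisfies Cheeger's inequality \cite{Bob}, that is, $\int|g_l|U^2\le C\int U^2|Dg_l|$. Summing in $l$ and taking $\eta$ small, we get $\int|\tilde\xi|^2U^2\le CL\mathcal R$. This implies \eqref{eq:int}, since $\xi$ has mean zero.

\emph{Step 4)} We turn to the boundary estimate. Here $\sigma$ degenerates to a matrix of rank one, and $H$ grows only linearly in $A$. We compensate with the measure
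\[
\Theta:=\div(f\xi)+(N+2)f .
\]
For smooth $T$ we have $\Theta=2A\xi\cdot\xi+f\tr A\ge2A\xi\cdot\xi\ge0$. Since $H=(A-I)A^{-1}(A-I)$, we also have
\[
|Z\cdot\nabla f|=2|(A-I)Z\cdot\xi|\le2(HZ\cdot Z)^{1/2}(A\xi\cdot\xi)^{1/2}
\]
for any vector $Z$. Hence, for every smooth field $Z$ with $Z\otimes Z\le C\rho\,\sigma$ and every $\eta>0$,
\begin{equation}\label{eq:m2}
|Z\cdot Df|\le C\big(\eta^{-1}\sigma:H+\eta\rho\,\Theta\big).
\end{equation}
By \eqref{eq:sigma}, the fields $U\nabla U$, $\sigma x$ and $\sigma\nabla q$ are admissible. Their divergences are $\rho-2\lambda_KU^2$, $\rho$ and $\sigma:D^2q$. Let $\mathcal J:=\eta^{-1}\mathcal R+\eta\int_K\rho\,d\Theta$. Formula \eqref{eq:GG} with $g=f$ gives, in turn,
\[
\int_Kf\rho\le2\lambda_K\int_KfU^2+C\mathcal J,\qquad
\int_{\pa K}f\,dm\le2\int_Kf\rho+C\mathcal J,\qquad
\int_Kf\,\sigma:D^2q\le C\int_{\pa K}f\,dm+C\mathcal J .
\]
By \eqref{eq:int} and Lemma \ref{lem:rho}, the finite quantity
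\[
\mathcal Y:=\int_Kf\rho+\int_{\pa K}f\,dm+\int_Kf|\nabla\rho|
\]
is therefore at most $CL\mathcal R+C\mathcal J$. On the other hand, by \eqref{eq:GG} once more,
\[
\int_K\rho\,d\Theta=\int_{\pa K}f\,\xi\cdot\nu\,dm-\int_Kf\,\xi\cdot\nabla\rho+(N+2)\int_Kf\rho\le CL\mathcal Y .
\]
Choosing $\eta=c/L$ with $c$ small, we find $\mathcal Y\le CL\mathcal R$. With \eqref{eq:R} and \eqref{eq:int}, this proves the proposition.
\end{proof}

\subsection{Point configurations close to a densest packing}\label{sub:points}
Let $X\subset\R^N$ be $\Gamma$-periodic, with $k$ points per period and spacing $1$, that is, $|\R^N/\Gamma|=kv_N$. Sums and cardinalities are understood modulo $\Gamma$. Fix a small $\eps>0$.

Two distinct points $x,y\in X$ form a \emph{bond}, and we write $x\sim y$, if $|x-y|\le1+2\eps$. We then set $t_{xy}:=|x-y|-1$. A point $x$ is \emph{regular} if the points bonded to it can be labelled bijectively as $x_e$, $e\in E$, in such a way that
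\[
|x_e-x-Re|\le\eps\qquad\text{for all }e\in E\text{ and some }R\in O(N).
\]
The other points are \emph{defects}. We denote by $\sfn$ their number, and we put $\mathsf T:=\sum_{\rm bonds}t_{xy}^2$.

\begin{proposition}\label{prop:P}
Let $N\in\{2,8,24\}$. For every small $\eps>0$ there is $c_\eps\in(0,\eps)$ such that, if the points of $X$ are at mutual distance at least $1-c_\eps$, then
\[
\sum_{\rm bonds}t_{xy}+c_\eps\,\sfn\le C\,\mathsf T .
\]
The constant $C$ does not depend on $\eps$.
\end{proposition}

\begin{proof}
\textbf{Case 1)} $N=2$. The Voronoi cells have mean area $\sqrt3/2$, so it suffices to prove that
\begin{equation}\label{eq:vor}
|\Vor(x)|-\frac{\sqrt3}2\ge\frac1{2\sqrt3}\sum_{y\sim x}\big(t_{xy}-C_0t_{xy}^2\big)+c_\eps\mathbf 1_{\{x\text{ is a defect}\}} .
\end{equation}
Let $\eps_1$ be a small absolute constant, and let $\eps$ be much smaller. Suppose first that six points of $X$ are $\eps_1$-close to the points of $x+RE$, for some rotation $R$. Then all other points are farther than $3/2$ from $x$, and these six determine $\Vor(x)$. Let $1+t_l$ be their distances from $x$, and $\phi_l$ the angles between consecutive ones. Then
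\[
|\Vor(x)|=\sum_{l=1}^6\left(\frac{(1+t_l)(1+t_{l+1})}4\tan\frac{\phi_l}2-\frac{(t_l-t_{l+1})^2}8\cot\phi_l\right).
\]
Since $\sum\phi_l=2\pi$ and the tangent is uniformly convex near $\pi/6$, Taylor's formula gives
\[
|\Vor(x)|-\frac{\sqrt3}2\ge\frac1{2\sqrt3}\sum_l(t_l-C_0t_l^2)+c\sum_l\big(t_l^2+(\phi_l-\pi/3)^2\big).
\]
If $\eps_1\le1/C_0$, the terms of the first sum which do not come from bonds are nonnegative. The second sum is at least $c\eps^2$ at a defect. So \eqref{eq:vor} holds.

Suppose now that there are no such six points. In a packing of discs of diameter $1$, each Voronoi cell has area at least $\sqrt3/2$, with equality only for the circumscribed regular hexagon \cite{FT}. By compactness, if $c_\eps$ is small, the left hand side of \eqref{eq:vor} is bounded below by a positive constant depending only on $\eps_1$. The right hand side is at most $C\eps$, and \eqref{eq:vor} holds again.

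\textbf{Case 2)} $N=8,24$. By \cite{Via,CKMRV} there is a radial Schwartz function $\Phi$ with
\[
\widehat\Phi\ge0,\qquad \widehat\Phi(0)=v_N\Phi(0)>0,\qquad \Phi\le0\ \text{ on }[1,\infty),\qquad \Phi'(1)<0,
\]
whose zeros in $[1,\infty)$ are exactly the lengths of the nonzero vectors of $\Lambda$. Let $S(\eta)=\sum_{x\in X/\Gamma}\exp(2\pi i\,\eta\cdot x)$. In the Poisson formula the diagonal terms cancel the zero frequency, and we get
\[
\sum_{x\in X/\Gamma}\ \sum_{y\in X\setminus\{x\}}\Phi(x-y)=\frac1{kv_N}\sum_{\eta\in\Gamma^*\setminus\{0\}}\widehat\Phi(\eta)|S(\eta)|^2=:\mathsf F\ge0 .
\]
Let $-\mathsf G\le0$ be the contribution to the left hand side of the pairs which are not bonds. Expanding $\Phi$ at $1$, we obtain
\begin{equation}\label{eq:LP}
\sum_{\rm bonds}t_{xy}+c\,(\mathsf F+\mathsf G+\mathsf T)\le C\,\mathsf T .
\end{equation}
It remains to show that $\sfn\le C_\eps(\mathsf F+\mathsf G+\mathsf T)$. We do so by localizing the uniqueness argument of Cohn and Elkies \cite[Section 8]{CE}; see \cite{BRR} for related stability results.

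Fix a Schwartz function $h\ge0$ with $\int h=1$ and $|\widehat h|^2\le C\widehat\Phi$. It is enough that $\widehat h$ be supported near $0$. Put $\chi_X:=\sum_{y\in X}h(\cdot-y)-1/v_N$ and, for $M>0$,
\[
J_M(x):=\int_{B_M(x)}\chi_X^2+\sum_{y\ne y'\in X\cap B_M(x)}\Phi(y-y')^2 .
\]
By Parseval's identity $\int_{\R^N/\Gamma}\chi_X^2\le C\mathsf F$. Hence $\sum_xJ_M(x)\le C_M(\mathsf F+\mathsf G+\mathsf T)$. It is thus enough to find $M=M_\eps$ such that $J_M\ge1/M$ at every defect of a $(1-1/M)$-separated set.

If there is no such $M$, we find a sequence of sets with a defect at $0$ which converges locally to a $1$-separated set $X_\infty\ni0$. For this set $\chi_{X_\infty}\equiv0$, and all its distances are lengths of vectors of $\Lambda$. The first property shows that $X_\infty$ spans $\R^N$. Change the unit of length so that $\Lambda$ is even and unimodular. All squared distances in $X_\infty$ are then even integers. So $X_\infty$ generates an even lattice $\Lambda'$, whose covolume is at least $1$.

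Consequently $\chi_{\Lambda'}$ has nonpositive mean, while $\chi_{\Lambda'}\ge\chi_{X_\infty}=0$. It follows that $X_\infty=\Lambda'$ and that $\Lambda'$ is unimodular. Its minimal distance is at least that of $\Lambda$, and therefore it is isometric to $\Lambda$ \cite{CS}. But then $0$ is eventually regular along the sequence, a contradiction.
\end{proof}

For a regular point $x$ we set
\[
\vartheta_x^2:=\min_{R\in O(N)}\sum_{e\in E}|x_e-x-Re|^2\le C\eps^2,
\]
and we fix a minimizer $R_x$. At a defect we set $\vartheta_x:=0$.

\begin{lemma}\label{lem:rigid}
Let $N\in\{2,8\}$, let $\eps$ be small and let $X$ be $(1-\eps)$-separated.
\begin{enumerate}
\item We have $\sum_x\vartheta_x^2\le C\,\mathsf T$.
\item Let $x$ and $y=x_e$ be regular. After composing $R_y$ with an automorphism of $\Lambda$ and relabelling accordingly, we have $x=y_{-e}$ and $|R_x-R_y|\le C(\vartheta_x+\vartheta_y)$.
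\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the framework with vertices $\{0\}\cup E$ and a bar between any two vertices at distance $1$. Let $(v_a)_{a\in E}$, with $v_0=0$, be velocities which preserve the lengths of the bars to first order. We claim that they preserve all distances to first order.

If $a\cdot b\ne0$, then $a$ and $b$ belong to a regular hexagon in $E$ centered at $0$. With its center, this hexagon is infinitesimally rigid in its own plane. If $a\cdot b=0$, then $N=8$. The Weyl group is transitive on such pairs, so in standard coordinates we may assume that $a,b=(e_1\pm e_2)/\sqrt2$. These are vertices of the regular octahedron $\{(e_1\pm e_j)/\sqrt2:j=2,3,4\}$, which is infinitesimally rigid in its affine hull. In both cases, velocities normal to the affine hull do not change distances to first order. The claim follows.

Thus $v_a\cdot b+v_b\cdot a=0$ for all $a,b\in E$. As $E$ spans $\R^N$, this means that $v$ is the restriction of a skew-symmetric linear map.

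Now take $v_e=R_x^{-1}(x_e-x)-e$. By minimality of $R_x$, this family is orthogonal to the restrictions of skew-symmetric maps. So $\vartheta_x=|v|$ is controlled by the linearized changes of length of the bars. This gives $\vartheta_x\le C\sum|t|+C\vartheta_x^2$, where the sum is over the bonds corresponding to the bars. We absorb the last term, square, and sum over $x$.

(2) If $a\cdot e=1/2$, then $x$ and $x_a$ are both bonded to $y$. Hence $R_y^{-1}R_x$ maps $e$, and each such $a$, to within $C(\vartheta_x+\vartheta_y)$ of $\Lambda$. These vectors generate $\Lambda$. This is clear if $N=2$. If $N=8$, take $\sqrt2e=(\frac12,\dots,\frac12)$; then the vectors $\sqrt2a$ include all $e_i+e_j$ with $i\ne j$.

So $R_y^{-1}R_x$ is within $C(\vartheta_x+\vartheta_y)$ of a linear map $G$ with $G\Lambda\subset\Lambda$. Inner products in $\Lambda$ belong to $\frac12\mathbb Z$, and therefore $G$ is orthogonal when $\eps$ is small. We replace $R_y$ by $R_yG$.
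\end{proof}

The last lemma says that a cell is trapped by a nearly perfect shell of neighbors. It holds in the four dimensions, and also with $E^h$ in place of $E$.

\begin{lemma}\label{lem:cage}
Let $\omega$ be connected, $p\in\omega$ and $R\in O(N)$. Let $p_e$, $e\in E$, be points with $\dist(p_e,\omega)\ge r$. If $|1-r|$ and all $|p_e-p-Re|$ are smaller than a dimensional constant, then
\[
\sup_{y\in\omega}|y-p|\le Ca,\qquad\text{where }a:=\max_e\,(|p_e-p|-r).
\]
\end{lemma}

\begin{proof}
The origin is interior to the convex hull of $E$. So for $z\in\omega-p$ we can choose $e$ with $z\cdot(p_e-p)\ge c|z|$. From $|p_e-p-z|\ge r$ we get $|z|(2c-|z|)\le3a$. For small $a$ this excludes $|z|=c$. By connectedness $|z|<c$, and then $|z|\le3a/c$.
\end{proof}

\section{Optimality of the honeycomb}\label{sec:main}

In this section $N\in\{2,8\}$. Let $\cC$ be a periodic $r$-partition. By scaling we assume that $\ell=1$, and we write $r=1-w$. We shall first fix $\eps$ small, depending on $N$, and then take $w<w_0$, with $w_0$ small in terms of $\eps$.

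Choose periodically a center at scale $w$ for each cell. Let $X$ be the set of centers, and $\omega_x$ the cell with center $x$. Centers of distinct cells are at distance at least $1-5w$. Thus the results of Subsection \ref{sub:points} apply, and $|t_{xy}|\le2\eps$ on each bond.

Let $x$ be regular. Lemma \ref{lem:cage}, applied to points of the cells within $3w$ of their centers, gives $\diam\omega_x\le C\eps$. Put $K_x:=R_xK$, and let $U_x$, $m_x$ be the corresponding rotations of $U$, $m$. We apply Proposition \ref{prop:T} to $w^{-1}R_x^{-1}\omega_x$ and scale back. We obtain a field $\zeta_x$ on $K_x$ such that the map
\begin{equation}\label{eq:Tx}
p\mapsto x+wp+\zeta_x(p)
\end{equation}
has values and trace in $\overline{\omega_x}$, and pushes $U_x^2dp$ forward to the squared eigenfunction of $\omega_x$.

For $y=x_e$, let $F_{xy}:=R_xF_e$ and $\nu_{xy}:=R_xe$. We define
\[
p_{xy}:=\frac1\kappa\int_{F_{xy}}\zeta_x\cdot\nu_{xy}\,dm_x,\qquad z_{xy}:=\frac1\kappa\int_{F_{xy}}|\zeta_x|^2\,dm_x,\qquad z_x:=\int_{K_x}|\zeta_x|^2U_x^2 .
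\]
Thus $p_{xy}$ is the mean advance of $\omega_x$ towards $\omega_y$, and $p_{xy}^2\le z_{xy}$. Since $w+\diam\omega_x\le C\eps$, Proposition \ref{prop:T} becomes
\begin{equation}\label{eq:cell}
\frac{w^3}\kappa\left(\lambda_1(\omega_x)-\frac{\lambda_K}{w^2}\right)\ge-\sum_{y\sim x}p_{xy}+\frac c\eps\Big(z_x+\sum_{y\sim x}z_{xy}\Big).
\end{equation}
If $x$ is a defect we set $p_{xy}=z_{xy}=z_x=0$. In that case we only use that the left hand side of \eqref{eq:cell} is at least $-Cw$.

The distance constraint limits the advance of two adjacent cells. For each bond let
\[
Q_{xy}:=t_{xy}^2+z_{xy}+z_{yx}+\vartheta_x^2+\vartheta_y^2+w\,\mathbf 1_{\{x\text{ or }y\text{ is a defect}\}} .
\]

\begin{lemma}\label{lem:bond}
There is $C_1=C_1(N)$ such that $p_{xy}+p_{yx}\le t_{xy}+C_1Q_{xy}$ for every bond.
\end{lemma}

\begin{proof}
Write $t=t_{xy}$ and $y-x=(1+t)n$, with $|n|=1$. If $P\in\overline{\omega_x}$ and $P'\in\overline{\omega_y}$, then $|P'-P|\ge r\ge1/2$. Therefore
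\begin{equation}\label{eq:W}
n\cdot W\ge-|W|^2,\qquad\text{where }W:=P'-P-rn .
\end{equation}

Suppose that $x$ and $y=x_e$ are regular, with labels as in Lemma \ref{lem:rigid}(2). Put $\vartheta=\vartheta_x+\vartheta_y$, so that $|n-\nu_{xy}|+|n+\nu_{yx}|\le C\vartheta$. By \eqref{eq:sym}, the map $j(p):=R_y(R_x^{-1}p-e)$ carries $m_x|_{F_{xy}}$ to $m_y|_{F_{yx}}$. It satisfies $|j(p)-p+n|\le C\vartheta$. For $p\in F_{xy}$, we take as $P$ and $P'$ the images of $p$ and $j(p)$ under the maps \eqref{eq:Tx} of the two cells. Then
\[
W=tn+w\big(j(p)-p+n\big)+\zeta_y(j(p))-\zeta_x(p).
\]
We average \eqref{eq:W} over $F_{xy}$ with respect to $m_x/\kappa$. The mean of $|W|^2$ is at most $CQ_{xy}$. The barycenters of the two facets are $\nu_{xy}/2$ and $\nu_{yx}/2$, by \eqref{eq:sym}. So the mean of $n\cdot(j(p)-p+n)$ is
\[
1+\tfrac12n\cdot\nu_{yx}-\tfrac12n\cdot\nu_{xy}=\tfrac14|n+\nu_{yx}|^2+\tfrac14|n-\nu_{xy}|^2\le C\vartheta^2 .
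\]
Finally, the mean of $n\cdot(\zeta_x-\zeta_y\circ j)$ differs from $p_{xy}+p_{yx}$ by at most $C\vartheta(z_{xy}^{1/2}+z_{yx}^{1/2})\le CQ_{xy}$. This proves the lemma when both points are regular.

If $x$ is regular and $y$ is a defect, we keep the same $P$ and take a fixed $P'$ within $2w$ of $y$. Then $W=tn-\zeta_x(p)+O(w)$, and we average as before. If both are defects, the inequality follows from $t\ge-5w$.
\end{proof}

We can now prove a quantitative form of the inequality in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:main}
There exist $\eps,w_0,c>0$, depending only on $N$, such that for $0<w<w_0$
\[
w^3\sum_x\left(\lambda_1(\omega_x)-\frac{\lambda_K}{w^2}\right)\ge c\Big(\sfn+\sum_x(\vartheta_x^2+z_x)\Big).
\]
\end{proposition}

\begin{proof}
Let $s_{xy}:=t_{xy}+C_1Q_{xy}-p_{xy}-p_{yx}\ge0$ be the slack in Lemma \ref{lem:bond}. Denote by $\mathsf S$, $\mathsf Q$ and $\mathsf Z$ the sums over the bonds of $s_{xy}$, $Q_{xy}$ and $z_{xy}+z_{yx}$. Each point belongs to at most $C$ bonds, so Lemma \ref{lem:rigid}(1) gives
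\[
\mathsf Q\le C(\mathsf T+\mathsf Z+w\sfn).
\]
Multiplying the definition of $s_{xy}$ by $t_{xy}$, and recalling that $|t_{xy}|\le2\eps$, we find
\[
t_{xy}^2\le2\eps s_{xy}+2\eps C_1Q_{xy}+\tfrac12t_{xy}^2+z_{xy}+z_{yx}.
\]
For small $\eps$ these two inequalities imply
\begin{equation}\label{eq:Q}
\mathsf T\le\mathsf Q\le C(\eps\mathsf S+\mathsf Z+w\sfn).
\end{equation}
By Proposition \ref{prop:P},
\[
-\sum_{\rm bonds}(p_{xy}+p_{yx})=\mathsf S-\sum_{\rm bonds}t_{xy}-C_1\mathsf Q\ge\mathsf S+c_\eps\sfn-C\mathsf Q .
\]
We sum \eqref{eq:cell} over the regular points, add the contribution of the defects and use \eqref{eq:Q}:
\[
\frac{w^3}\kappa\sum_x\left(\lambda_1(\omega_x)-\frac{\lambda_K}{w^2}\right)\ge(1-C\eps)\,\mathsf S+\Big(\frac c\eps-C\Big)\mathsf Z+(c_\eps-Cw)\,\sfn+\frac c\eps\sum_xz_x .
\]
Here $c$ and $C$ do not depend on $\eps$. We fix $\eps$ so that the first two coefficients are at least $1/2$. Then we fix $w_0$ so that the third is at least $c_\eps/2$. The right hand side now controls $\mathsf T$, by \eqref{eq:Q}, and hence $\sum\vartheta_x^2$, by Lemma \ref{lem:rigid}.
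\end{proof}

The remainder in Proposition \ref{prop:main} determines the shape of the cells.

\begin{lemma}\label{lem:shape}
Consider a sequence of partitions as above, with $w\to w_*\in(0,w_0)$. Suppose that in each of them $0$ is a regular center with regular neighbors, that $R_0=I$, and that $\vartheta_y+z_y\to0$ for $y=0$ and for all $y\sim0$. Then every limit of points of $\omega_0$ belongs to $w_*\overline K$. If moreover $\lambda_1(\omega_0)$ stays bounded, then $|\omega_0\triangle w_*K|\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Tx} and Lemma \ref{lem:rigid}(2), the squared eigenfunction of the neighbor with label $e$ converges weakly to a measure with support $e+w_*\overline K$. So a limit $y$ of points of $\omega_0$ is at distance at least $r_*=1-w_*$ from each of these sets. Also, $|y|\le C\eps$.

Suppose that $y\notin w_*\overline K$. The segment $[0,y]$ leaves $w_*\overline K$ at some point $y_0\in w_*\overline{F_e}$. Since $K\subset B_1$, we have $(y-y_0)\cdot e\ge|y-y_0|/2$. The point $y_0+r_*e$ belongs to $e+w_*\overline K$, and yet
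\[
|y-y_0-r_*e|^2\le r_*^2-r_*|y-y_0|+|y-y_0|^2<r_*^2 .
\]
This contradiction proves the first statement.

If $\lambda_1(\omega_0)$ is bounded, the eigenfunctions of $\omega_0$ are precompact in $L^2$. By \eqref{eq:Tx} they converge to the eigenfunction of $w_*K$, which is positive in $w_*K$. Hence $|w_*K\setminus\omega_0|\to0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
Take $\theta_N=1-w_0$. The inequality follows from Proposition \ref{prop:main}, and the honeycomb gives equality.

Conversely, if equality holds, then there are no defects and $\vartheta_x=z_x=0$ for all $x$. The neighbors of $x$ are then exactly the points of $x+R_xE$. By Lemma \ref{lem:rigid}(2), $R_yE=R_xE$ whenever $y\sim x$. So $X$ contains a congruent copy of $\Lambda$. It contains no other point, because $\Lambda$ has covering radius at most $1/\sqrt2<1-5w$.

After a rigid motion, $X=\Lambda$. Lemma \ref{lem:shape}, applied to a constant sequence, gives $\omega_x\subset x+wK$. Since $z_x=0$, the two sets have the same eigenfunction. This function is positive in $x+wK$ and vanishes quasi-everywhere outside $\omega_x$. Hence $(x+wK)\setminus\omega_x$ has zero capacity.
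\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asy}]
Let $\Omega_k=\Omega/\ell_k$ and $r=r_k/\ell_k$, so that $|\Omega_k|=kv_N$ and $r\to\theta$. If $\theta<s<1$ and $k$ is large, $\Omega_k$ contains at least $k$ cells of $\cC_{s,r}$. Letting $s\to1$, we get $\limsup c_r(\Omega_k,k)/k\le\lambda_K/(1-\theta)^2$.

Now let $(\omega_i)$ be any admissible partition of $\Omega_k$. Take $\Gamma=M\Lambda$, where $M$ is an integer with $M^N\le C_\Omega k$, so large that the $\Gamma$-translates of $\Omega_k$ are at mutual distance at least $10$. Remove from $\cC_{1,r}$ the cells whose centers are within distance $3$ of $\Omega_k+\Gamma$, and insert the $\Gamma$-translates of the $\omega_i$. Since $|\pa\Omega|=0$, we have removed $k+o(k)$ cells per period. We obtain a periodic $r$-partition with $k'=M^N+o(k)$ cells and spacing $\ell'\to1$. It satisfies
\[
0\le k'\left(\bar\lambda-\frac{\lambda_K}{(\ell'-r)^2}\right)=\sum_{i=1}^k\lambda_1(\omega_i)-\frac{k\lambda_K}{(1-\theta)^2}+o(k),
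\]
where the inequality is Theorem \ref{thm:main}. This proves the formula for the limit.

If the partitions are asymptotically optimal, the last expression is $o(k)$. We rescale to spacing $1$ and apply Proposition \ref{prop:main}. After discarding $o(k)$ cells, the remaining ones satisfy the first assumptions of Lemma \ref{lem:shape} uniformly, up to rigid motions. For any $B>0$, at most $C_\theta k/B$ of the $\omega_i$ have eigenvalue larger than $B$. We apply the lemma to the others, and then let $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Replace the $k$ cells of $\cC_{1,r}$ by a competitor in $\Omega$, and repeat this $M\Lambda$-periodically with $M$ large. The result is a periodic $r$-partition with spacing $1$. By Theorem \ref{thm:main}, the competitor has energy at least $k\lambda_K/(1-r)^2$. If equality holds, the new partition is a honeycomb which shares a cell with $\cC_{1,r}$. So the two coincide.
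\end{proof}

\section{Dimensions three and twenty-four}\label{sec:324}

For the Leech lattice and for the hexagonal close packing, the reflections behind \eqref{eq:sym} are not all available. The fluxes on two facing sides need not match, and we only determine the leading order of the energy. When $N=3$, we call a point regular if it satisfies the definition of Subsection \ref{sub:points} with either of the two patterns $E$ and $E^h$.

\subsection{The problem for one cell}
Put $\mu(E):=\lambda_K$ and, if $N=3$, $\mu(E^h):=\mu$. Let $h_\omega(e):=\sup_{z\in\omega}z\cdot e$.

\begin{lemma}\label{lem:cellpb}
Let $E'$ be $E$ or $E^h$, let $\omega$ be bounded and open, and set $g:=\frac2\tau\sum_{e\in E'}h_\omega(e)$. Then $\lambda_1(\omega)\ge\mu(E')/g^2$. Moreover, $\mu<\lambda_K$ when $N=3$.
\end{lemma}

\begin{proof}
Replace $\omega$ by its convex hull, and then by the Minkowski average of its images under the symmetry group of $E'$. This leaves $g$ unchanged. It does not increase $\lambda_1$, by the Brunn--Minkowski inequality \cite{BL}. The group has one orbit in $E$, and two orbits of six vectors in $E^h$. So the new set lies in $gK$, respectively in some $gK^h_\alpha$. This proves the first statement.

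Let $N=3$. We place $E$ and $E^h$ so that they have the same six horizontal vectors and the same three upper ones. The lower vectors are the opposites of the upper ones in $E$, and their mirror images in $E^h$. The horizontal constraints defining $K$ give $|(x_1,x_2)|<1/\sqrt3$. If also $x_3\ge0$, then $x\cdot e\le1/3$ for each lower vector $e$ of either pattern. Hence $K$ and $K^h_{1/2}$ have the same upper half.

The eigenfunction $U$ of $K$ is even, so its Rayleigh quotient on this half is $\lambda_K$. Its mirror extension is a test function in $K^h_{1/2}$ with the same quotient. If it were an eigenfunction, it would agree with $U$ on $K\cap K^h_{1/2}$ by analyticity. This is impossible, because the two polytopes are different, and so one of them contains a boundary point of the other. Thus $\mu\le\lambda_1(K^h_{1/2})<\lambda_K$.
\end{proof}

\begin{remark}
The polytopes $K$ and $K^h_{1/2}$ tile $\R^3$ and have the same volume. So the tiling by rhombic dodecahedra, proposed as a candidate in \cite{Bog} on numerical grounds, is not optimal for $r=0$ either.
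\end{remark}

\subsection{The packing inequality to first order}
In dimension $3$ we use two results of Hales. A packing is here a set $Y\subset\R^3$ with mutual distances at least $2$. It is saturated if no point can be added. Put $\mathcal L(h):=(1.26-h)^+/0.26$.

\begin{theoremB}
Let $Y$ be a periodic saturated packing.
\begin{enumerate}
\item (\cite[Theorems 1.5--1.7]{H05}.) The configuration near each $v\in Y$ defines a point $D(v)$ in a fixed compact space, the space of decomposition stars. There is a continuous function $g\ge0$ on this space such that the mean of $g(D(v))$ is at most the mean of $|\Vor(v)|-4\sqrt2$. It vanishes only at stars whose points within distance $2.51$ of the center form a copy of $2E$ or $2E^h$.
\item (\cite[Sections 6.3--6.4]{H12}, \cite{Fly}.) For each $v\in Y$ we have $\delta(v):=12-\sum_{v'\ne v}\mathcal L(|v-v'|/2)\ge0$. Up to a null set, space is partitioned into the Marchal cells of $Y$. For a cell $P$, let
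\[
\gamma(P):=|P|-\frac{2m_1}\pi\sum_v\operatorname{sol}(P,v)+\frac{8m_2}\pi\sum_{\{v,v'\}}\operatorname{dih}(P,\{v,v'\})\,\mathcal L(|v-v'|/2).
\]
The sums run over the solid angles at its vertices in $Y$ and the dihedral angles at its edges with ends in $Y$. The constants $m_1,m_2>0$ satisfy $8m_1-96m_2=4\sqrt2$. An edge is called critical if its half-length lies in a certain subinterval of $[1.23,1.33]$. Then $\gamma(P)\ge0$ for every cell without critical edges. The sum of $\gamma$ over the remaining cells in a period is nonnegative.
\end{enumerate}
\end{theoremB}

In (1), $g$ is a positive multiple of the difference between the maximal score and the score. The last statement of (2) is the cell cluster inequality, summed over the critical edges.

We recall that Marchal cells have levels $0,\dots,4$. Cells of levels $2$, $3$ and $4$ are convex. Every triangle in $Y$ with circumradius less than $\sqrt2$ is a common face of two cells of level $3$ or $4$. Cells of level $1$ are sectors of balls $B_{\sqrt2}(v)$, and cells of level $0$ have no vertex in $Y$. At these two levels $\gamma$ is a fixed nonnegative multiple of the volume.

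\begin{proposition}\label{prop:first}
Let $N\in\{3,24\}$ and let $\eps$ be small. Consider a sequence of periodic sets $X$ with spacing $1$ and mutual distances at least $r=1-w$, where $w\to0^+$. Put $a_{xy}:=|x-y|-r\ge0$. There are periodic sets $G\subset X$ of regular points such that $\#G=(1-o(1))k$ and
\[
\sum_{\text{\rm bonds meeting }G}a_{xy}\le\big(1+C\eps+o(1)\big)\frac\tau2\,wk .
\]
\end{proposition}

\begin{proof}
\textbf{Case 1)} $N=24$. We have $t_{xy}=a_{xy}-w$ and $t_{xy}^2\le2\eps(a_{xy}+w)$. There are at most $\tau k/2+C\sfn$ bonds. Proposition \ref{prop:P} gives
\[
(1-C\eps)\sum_{\rm bonds}a_{xy}+c_\eps\sfn\le(1+C\eps)\,w\,(\tau k/2+C\sfn).
\]
So $\sfn\le C_\eps wk$, and we can take for $G$ the set of all regular points.

\textbf{Case 2)} $N=3$. We enlarge $(2/r)X$ periodically to a saturated packing $Y$, with $k'\ge k$ points per period. A period has volume $4\sqrt2\,k+\mathsf V$, where
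\[
\mathsf V=4\sqrt2\,k\,(r^{-3}-1)=(12\sqrt2+o(1))\,wk .
\]
Solid angles add up to $4\pi$ at each vertex, and dihedral angles to $2\pi$ at each edge. Therefore
\begin{equation}\label{eq:marchal}
\sum_P\gamma(P)+8m_2\sum_v\delta(v)=\mathsf V-4\sqrt2\,(k'-k)\le\mathsf V .
\end{equation}
In particular $k'-k=o(k)$ and $\sum\delta(v)\le C\mathsf V$.

By Theorem B(1) and compactness, at all but $o(k)$ points of $Y$ the neighbors are $o(1)$-close to one of the two patterns. A packing having one of these patterns at every point is a stacking of hexagonal layers \cite[Section 1.3]{H12}. By compactness again, all but $o(k)$ points $v$ have the following property: in $B_{20}(v)$ the packing contains no added point and is $\eps/10$-close to such a stacking. Let $G$ be the set of these points. They correspond to regular points of $X$, and there are no critical edges near them.

A stacking divides space into regular tetrahedra and octahedra, and each edge belongs to two of each kind. Let $\mathcal Q$ be the family of the corresponding perturbed polyhedra of $Y$ which have a vertex in $G$. Their faces have circumradius less than $\sqrt2$, so they do not meet the interior of any Marchal cell. We may split cells of levels $0$ and $1$, the latter into sectors. Then each $P\in\mathcal Q$ is a union of cells without critical edges. The sum of $\gamma$ over these cells is the quantity $\gamma(P)$ defined by the same formula, because $\mathcal L$ vanishes on the diagonals of the octahedra.

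Write the lengths of the edges of $P$ as $2(1+s)$, with $0\le s\le\eps$. The regular tetrahedron and octahedron are infinitesimally rigid, so $\gamma(P)$ is a smooth function of these numbers. It vanishes when they are all zero, by \eqref{eq:marchal} for the face-centered cubic packing. Its partial derivatives there are equal, by symmetry. Hence
\[
\gamma(P)=c_P\sum_{\rm edges}s+O\Big(\sum_{\rm edges}s^2\Big),\qquad c_P\in\{c_{\rm tet},c_{\rm oct}\}.
\]
Both constants are nonnegative, as Theorem B(2) shows for a slightly dilated face-centered cubic packing. At each vertex $v$ of a polyhedron of $\mathcal Q$ we also have $\delta(v)=\sum s/0.26$, the sum being over the twelve edges at $v$.

Discarding from \eqref{eq:marchal} all the other terms, whose sum is nonnegative, we get
\[
c_*\sum_{\text{edges meeting }G}s\le\mathsf V+C\eps\sum_v\delta(v)\le(1+C\eps)\mathsf V,\qquad c_*:=2c_{\rm tet}+2c_{\rm oct}+\frac{16m_2}{0.26}.
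\]
For the face-centered cubic packing dilated by $1+s$, identity \eqref{eq:marchal} reads $6c_*s+O(s^2)=4\sqrt2((1+s)^3-1)$. Thus $c_*=2\sqrt2$. Since $a_{xy}=rs$ and $\tau/2=6$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:324}]
We start with the upper bounds. If $N=24$ and $w$ is small, the sets $x+wK$, $x\in\Lambda$, form a $(1-w)$-partition. Indeed, for nearest neighbors it is enough to project on $e\in E$, and the other pairs are farther than $1$ apart.

If $N=3$, let $\alpha$ attain $\mu$. Put $a=1+(2\alpha-1)w$ and $M=\operatorname{diag}(a,a,a^{-2})$, so that $\det M=1$. For horizontal $e\in\pm E^h$ we have $Me\cdot e=1-w+2\alpha w$. For the other vectors,
\[
Me\cdot e=\tfrac13a+\tfrac23a^{-2}\ge2-a=1-w+2(1-\alpha)w .
\]
The neighbors of a point $x$ of the hexagonal close packing are $x+E^h$ or $x-E^h$. The sets $Mx\pm wK^h_\alpha$, with the corresponding sign, thus form a $(1-w)$-partition with spacing $1$. So $w^2e_3(w)\le\mu$.

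For the lower bounds, take a sequence of partitions with $w\to0$. Let $X$ be a periodic set with one point $x\in\omega_x$ in each cell, and let $G$ be given by Proposition \ref{prop:first}. For $x\in G$, let $E_x$ be its pattern and $R_x$ a corresponding orthogonal map. Put
\[
a_x:=\sum_{y\sim x}a_{xy}\le C\eps,\qquad g_x:=\frac2\tau\sum_{e\in E_x}h_{\omega_x-x}(R_xe).
\]
By Lemma \ref{lem:cage}, $|z|\le Ca_x$ for every $z\in\omega_x-x$.

Let $y=x_e\in G$ and $x=y_{e'}$. We apply \eqref{eq:W} to $P=x+z$ and $P'=y+z'$, for which $W=a_{xy}n+z'-z$. Since $|n-R_xe|+|n+R_ye'|\le C\eps$, we obtain
\[
h_{\omega_x-x}(R_xe)+h_{\omega_y-y}(R_ye')\le a_{xy}+C\eps(a_x+a_y).
\]
If $y\notin G$, we take $z'=0$ and get $h_{\omega_x-x}(R_xe)\le a_{xy}+C\eps a_x$. Summing, and using Proposition \ref{prop:first}, we find $\sum_Gg_x\le(1+C\eps+o(1))wk$. Lemma \ref{lem:cellpb} and H\"older's inequality now give
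\[
\frac1k\sum_{x\in G}\mu(E_x)^{1/3}\le\frac1k\sum_{x\in G}\lambda_1(\omega_x)^{1/3}g_x^{2/3}\le\big(1+C\eps+o(1)\big)\big(w^2\bar\lambda\big)^{1/3}.
\]
As $\#G/k\to1$ and $\eps$ is arbitrary, both limits follow.

Finally, let $N=3$ and $w^2\bar\lambda\to\mu$. Since $\mu<\lambda_K$, the last inequality shows that the proportion of points of $G$ with pattern $E$ is at most $C\eps+o(1)$. A shell which is $\eps$-close to $E^h$ is also $\eps'$-close to it for every $\eps'>\eps$. Letting $\eps\to0$ with $\eps'$ fixed completes the proof.
\end{proof}

\end{document}
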